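# Improved Bounds on Distance Compression and Sparse Emulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately can a short string describe the distances of an unweighted, undirected graph? We prove that every $\tilde O(n)$-bit encoding of $n$-vertex graphs has additive error $n^{3/31-o(1)}$. Huang and Pettie's exponent for this problem was $1/18$. The best earlier exponent we know of, even for the special case of emulators, is $2/29$. We also improve the upper bounds at polynomial densities. Every graph has an emulator of size $\tilde O(n^{1+\epsilon})$ and additive stretch $\tilde O(n^{\alpha(\epsilon)})$, for an explicit piecewise linear function $\alpha$ that equals $1/6-\epsilon/2$ on $[1/9,1/3]$. This improves Kogan and Parter's exponent $1/5-3\epsilon/5$.

## 1 Introduction

A *compression scheme* maps each unweighted, undirected $n$-vertex graph $G$ to a bitstring. It has *additive error* $\beta$ if every distance $\operatorname{dist}_G(x,y)$ can be recovered from the string to within $\pm\beta$. The decoder's running time is unrestricted. An *emulator* with additive stretch $\beta$ is a weighted graph $H$ on $V(G)$ such that

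$$\operatorname{dist}_G(x,y)\le \operatorname{dist}_H(x,y)\le \operatorname{dist}_G(x,y)+\beta$$

for all $x,y$. A *spanner* is an emulator that is a subgraph of $G$. Spanners, emulators and distance oracles are all compression schemes.

Constant error is possible with $\tilde O(n^{4/3})$ bits [7]. Abboud and Bodwin [1] proved that polynomially fewer bits force polynomial error. It remains open which polynomial is correct, and we narrow the possibilities from both sides.

**Lower Bounds.** At near-linear size, Huang and Pettie [9] raised Abboud and Bodwin's error exponent from $1/22$ to $1/18$, for arbitrary compression schemes. Lu, Vassilevska Williams, Wein and Xu [12] obtained $2/29\approx0.069$ for emulators. We obtain $3/31\approx0.097$ for arbitrary schemes. See Table 1.

| Citation | Size | Additive error | Applies to |
|---|---|---|---|
| Abboud and Bodwin [1] | $O(n)$ edges | $\Omega(n^{1/22})$ | emulators |
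| Huang and Pettie [9] | $\tilde O(n)$ bits | $\tilde\Omega(n^{1/18})$ | all schemes |
| Lu et al. [12] | $O(n)$ edges | $\Omega(n^{2/29})$ | emulators |
| **new** | $\tilde O(n^{1+\epsilon})$ bits | $n^{(3-19\epsilon)/31-o(1)}$ | all schemes |

*Table 1. Lower bounds on distance compression.*

The earlier constructions subdivide the edges of a graph with many unique shortest paths, and replace its vertices by bipartite cliques. All the paths through one clique must then have different directions. We replace the clique by a *cell*, made of two forests joined at their leaves. Many paths through a cell may now travel together, provided they separate before a walk can profit from switching between them. This slower separation takes far fewer vertices to arrange.

Several ingredients are borrowed. Edge subdivision and the final counting argument are from [1], and the use of lattice points on a sphere is Behrend's [3]. Separating paths by thresholds that change from layer to layer is an idea of Bodwin and Hoppenworth [4]. Our thresholds are fractions with small denominators, like the slopes of Jarník's convex lattice polygons [10]. The program of designing inner graphs to match the upper bound arguments is pursued for spanners in [5].

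**Upper Bounds.** Huang and Pettie [9] derived a size–stretch tradeoff for emulators from [13]. Kogan and Parter [11] improved it, and Hoppenworth [8] improved the linear-size case further. We extend Hoppenworth's recursion, which builds on the clustering of [6], to all densities. The construction is a sampling rule in the style of Thorup and Zwick [14], and the recursion appears only in its analysis. See Table 2.

| Citation | Emulator size | Additive stretch | Remarks |
|---|---|---|---|
| Dor, Halperin and Zwick [7] | $\tilde O(n^{4/3})$ | $4$ | |
| Pettie [13] | $O(n^{1+\epsilon})$ | $\tilde O(n^{1/4-3\epsilon/4})$ | see [9] |
| Kogan and Parter [11] | $\tilde O(n^{1+\epsilon})$ | $\tilde O(n^{1/5-3\epsilon/5})$ | $\epsilon>1/7$ |
| Hoppenworth [8] | $O(n)$ | $O(n^{0.191})$ | |
| **new** | $\tilde O(n^{1+\epsilon})$ | $\tilde O(n^{1/6-\epsilon/2})$ | $1/9\le\epsilon\le1/3$ |
| **new** | $\tilde O(n^{1+\epsilon})$ | $\tilde O(n^{3/16-11\epsilon/16})$ | $1/25\le\epsilon\le1/9$ |

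*Table 2. Upper bounds on emulators. Theorem 3.1 also covers $0<\epsilon<1/25$.*

These results do not determine the optimal exponent. They also do not improve the known bounds for linear-size spanners or shortcut sets.

**Organization.** Section 2 proves the lower bound and Section 3 the upper bound. Section 4 discusses the remaining gap.

## 2 Lower Bounds on Distance Compression

**Theorem 2.1.** *Fix $\epsilon\in[0,3/19)$ and $\delta>0$. Every compression scheme that uses $\tilde O(n^{1+\epsilon})$ bits has additive error $\Omega(n^{(3-19\epsilon)/31-\delta})$.*

We first build a layered *control graph* $\Gamma$, then insert cells into it to obtain the hard graph $G$.

**Parameters.** Fix integers $g,r\ge2$ and let $R$ be a large integer. In this section, hidden constants may depend on $g$ and $r$. Write $[m]=\{0,\dots,m-1\}$ and put

$$b=R^g,\qquad \ell=2r,\qquad Q=[R]^{3g}.$$

Fix a bijection $\iota:Q\to[b]^3$. Squared norms take at most $3gR^2$ values on $Q$, so some set $S\subseteq Q$ of vectors of equal norm has size

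$$s:=|S|\ge b^3/(3gR^2).$$

The last parameter is the number of *rounds* $h$, where $1\le h\le s^r$.

A *lane* is a tuple $q=(q_1,\dots,q_\ell)\in Q^\ell$, and a *direction* is a tuple $a=(a_1,\dots,a_\ell)\in S^\ell$. Each critical path will have a lane and a direction.

For orientation, when $\epsilon=0$ both $h$ and the error $\beta$ are about $b^{3r}$. There are about $\beta^2$ lanes, $\beta^2$ directions and $\beta^{19/3}$ initial states of $\Gamma$. Their product, $\beta^{31/3}$, is roughly both the number of critical paths and the number of vertices.

### 2.1 The Control Graph

Put

$$L=3\ell,\quad M=Lb,\quad W_j=(2bM)^{j-1},\quad U=7W_{\ell+1}=\Theta(b^{4r}),\quad \tau_j=b^{\lfloor j/2\rfloor+1},\quad T_j=\tau_j^3 .$$

For each $1\le j\le\ell$ we divide the rounds $0,1,2,\dots$ into consecutive *$j$-phases*. These cycle through the integer pairs $(w,v)$ with $1\le w\le v\le\tau_j$, and the phase $(w,v)$ lasts $v$ rounds. One cycle takes at most $T_j$ rounds.

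**Vertices.** A *counter* consists of digits $z_1,\dots,z_\ell\in[M]$, a top digit $z_{\ell+1}\in[2h]$, flags $f_1,\dots,f_\ell\in\{0,1\}$ and a carry $c\in\{0,1\}$. A *state* consists of three counters and a residue $u\in[U]$.

The graph $\Gamma$ has $h\ell+1$ layers, each a copy of the set of states. A state in layer $0$ is *initial* if its flags and carries are zero and its top digits are less than $h$. Both the number of states and the number of initial states are $\Theta(h^3b^{10r})$.

**Edges.** Successive layers are joined by the *steps* $(t,j)$, for $t\in[h]$ and $1\le j\le\ell$, in lexicographic order. In step $(t,j)$ one chooses a *symbol* $x\in S$. Counter $d\in\{1,2,3\}$ receives the digit $\hat x=\iota(x)_d$ and is updated as follows.

1. If $j=1$, then for each $i$ such that an $i$-phase $(w,v)$ begins in round $t$, choose a new value of $f_i$ and pay $wf_i$. Then temporarily set $c=f_1+\dots+f_\ell$.
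2. Pay $W_j(L\hat x^2+2\hat xc)$. Write $z_j+L\hat x+c=z_j'+Mc'$ with $z'_j\in[M]$, and replace $(z_j,c)$ by $(z_j',c')$. The left side is less than $2M$, so $c'\in\{0,1\}$.
3. If $j=\ell$, add $c$ to $z_{\ell+1}$ and reset $c$ to zero.

The *cost* $\kappa$ of the step is the total paid by the three counters. It is an integer, and

$$0\le\kappa\le3(\ell\tau_\ell+W_{j+1})<U.$$

Write $u+\kappa=u'+U\omega$ with $u'\in[U]$. The new residue is $u'$, and we call $\omega\in\{0,1\}$ the *overflow*.

There is one directed edge for each choice of symbol and flags that keeps the top digits in range. Thus out-degrees are $O(s)$.

**Canonical Runs.** Fix an irrational $\zeta\in(0,(2b)^{-\ell})$. For a lane $q$, define

$$\xi_d(q)=\zeta+\sum_{j=1}^{\ell}2\,\iota(q_j)_d\,(2b)^{-j}\ \in\ \Bigl(0,\,1-\frac1{2b}\Bigr).$$

An edge of step $(t,j)$ is *$(q,a)$-canonical* if its symbol is $a_j$, and each flag it chooses, in counter $d$ for a phase $(w,v)$, equals $1$ exactly when $w/v<\xi_d(q)$.

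Following canonical edges from an initial state gives a *$(q,a)$-run*. It reaches the last layer, because a top digit grows by at most one per round.

**Lemma 2.2.** *For every $(q,a)$ there is a real function $\Phi$ on $V(\Gamma)$ such that, for every edge $e=(\gamma,\gamma')$, the slack*

$$\sigma(e)=\kappa(e)-\Phi(\gamma')+\Phi(\gamma)$$

*lies in $[0,U)$. The slack is zero if and only if $e$ is $(q,a)$-canonical.*

*Proof.* Consider counter $d$, and write $\xi=\xi_d(q)$ and $\hat a_j=\iota(a_j)_d$. Define

$$\nu_0=\xi,\qquad \mu_j=2W_j\hat a_j+\nu_{j-1},\qquad \nu_j=M\mu_j .$$

By induction, $0<\nu_{j-1}<W_j$. Just before step $(t,j)$, give the counter the potential

$$\sum_{i=1}^{\ell}\mu_iz_i+\nu_\ell z_{\ell+1}+\nu_{j-1}c+\xi\sum_{i=1}^{\ell}\rho_if_i .$$

Here $\rho_i$ is the number of rounds not yet begun in the phase for which $f_i$ was last chosen, and $\rho_i=0$ in layer $0$. The last layer is treated as preceding step $(h,1)$.

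Let $c$ be the carry used in item 2. The step increases the potential by

$$\mu_j(L\hat x+c-Mc')+\nu_jc'-\nu_{j-1}c+\xi\sum vf_i\;=\;\mu_jL\hat x+2W_j\hat a_jc+\xi\sum vf_i,$$

where the sums range over the flags chosen in this step. Put $\Delta=\hat x-\hat a_j$. Up to a constant depending only on the step, the payment minus this increase equals

$$\bigl(W_jL\Delta^2-\nu_{j-1}L\Delta+2W_jc\Delta\bigr)+\sum_{\text{flags chosen non-canonically}}|w-v\xi|. \tag{1}$$

The bracket vanishes if $\Delta=0$. It is at least $L(W_j-\nu_{j-1})>0$ if $\Delta\ge1$, and at least $W_j(L-2\ell)>0$ if $\Delta\le-1$. Each term of the sum is positive because $\xi$ is irrational. Finally, (1) is at most $W_{j+1}+\ell\tau_\ell\le2W_{\ell+1}$.

Let $\Phi$ be the sum of the three counters' potentials, shifted in each layer to absorb the constants. Then $\sigma$ is the sum of (1) over the counters. ∎

Call a lane $q$ *good* if, for all $d$ and $j$, the open interval $(\xi_d(q),\,\xi_d(q)+(2b)^{-j})$ contains a fraction with denominator at most $\tau_j$.

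**Lemma 2.3.** *All but an $O(1/b)$ fraction of the lanes are good.*

*Proof.* Fix $d$ and $j$. For a uniformly random lane, the midpoint $m\in(0,1)$ of the interval is uniform on $b^\ell$ values, which are spaced at least $(2b)^{-\ell}$ apart.

By Dirichlet's approximation theorem, there are integers $1\le v\le\tau_j$ and $0\le w\le v$ with $|m-w/v|<1/(v\tau_j)$. If $w/v$ lies outside the interval, then $v<2(2b)^j/\tau_j$. For such a $v$, each fraction $w/v$ is this close to at most $4(2b)^\ell/(v\tau_j)$ midpoints.

Summing over $w$ and $v$, at most $16(2b)^{\ell+j}/\tau_j^2=O(b^{\ell-1})$ midpoints fail. ∎

**Lemma 2.4.**

*(i) A $(q,a)$-run is determined by $q$, $a$ and its vertex at the end of any one round.*

*(ii) Let $q,q'$ be good lanes that first differ at index $j$. A $(q,a)$-run and a $(q',a)$-run are at the same vertex at the end of at most $T_j$ rounds.*

*Proof.* Define the *value* of a counter to be $\sum_{i=1}^{\ell+1}z_iM^{i-1}$. In one round of a run, the value increases by

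$$L\sum_{i=1}^\ell\hat a_iM^{i-1}+\sum_{i=1}^\ell f_i .$$

This depends only on $q$, $a$ and the round. Hence the initial digits can be recovered. They determine all costs along the run, and so the initial residue. This proves (i).

For (ii), choose $d$ with $\iota(q_j)_d\ne\iota(q'_j)_d$. By symmetry, assume $\xi_d(q)<\xi_d(q')$. The difference exceeds $(2b)^{-j}$, so a fraction $w/v$ with $v\le\tau_j$ lies strictly between the two.

In every round, each flag of counter $d$ is at least as large in the second run as in the first. Flag $j$ is strictly larger during the $j$-phase $(w,v)$. The difference between the two counter values therefore never decreases, and it increases during any $T_j$ consecutive rounds. It can be zero at the end of at most $T_j$ rounds. ∎

### 2.2 The Hard Graph

Let $Y=\{-R+1,\dots,R-1\}^{3g}$ and $J=s^{r-1}$. We begin with one vertex $(\gamma,y)$ for each $\gamma\in V(\Gamma)$ and $y\in Y^\ell$.

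**The Edge Subdivision Step.** Consider an edge $(\gamma,\gamma')$ of step $(t,j)$, with symbol $x$ and overflow $\omega$. For $y\in Y^\ell$, obtain $y'$ from $y$ by replacing $y_j$ with $y_j-x$. If $y'\in Y^\ell$, join $(\gamma,y)$ to $(\gamma',y')$ by a new undirected path of length $J(1+\omega)$. We call this path a *wire*.

**The Cell Replacement Step.** For each $\gamma$ in a layer that ends a round, split every vertex $(\gamma,y)$ into an *in-port* and an *out-port*. The in-port keeps the incoming wires and the out-port keeps the outgoing ones.

Make each port the root of a complete $s$-ary tree of depth $r$, in which the children of each node are labelled by the elements of $S$. We call the tree edges *branches*, and a branch inherits the label of its child endpoint. Starting at the root, the levels of branches have *indices*

- $\ell-1,\ell-3,\dots,1$ in an in-port's tree, and
- $\ell,\ell-2,\dots,2$ in an out-port's tree.

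Each branch of index $j$ is subdivided into a path of length

$$\lambda_j=s^{\lceil j/2\rceil-1}.$$

Every level of a tree then has total length $s^r$. The trees belonging to $\gamma$ form its *cell*.

For a lane $q$ and a direction $a$, the *link* $(\gamma,q,a)$ is a single edge between two leaves of this cell:

- the leaf reached from in-port $q-a$ by following the labels $a_{\ell-1},a_{\ell-3},\dots,a_1$;
- the leaf reached from out-port $q$ by following the labels $a_\ell,a_{\ell-2},\dots,a_2$.

Only some links will be present in $G$.

**Critical Pairs.** A *candidate* is a triple $\pi=(\gamma_{\rm init},q,a)$ consisting of an initial state, a good lane and a direction. Let $\gamma_t$ be the vertex of its run at the end of round $t$.

The candidate defines a path starting at $(\gamma_{\rm init},q)$. In round $t$, the path follows the wires of the run to in-port $q-a$ of $\gamma_t$. It then descends the tree, crosses the link $(\gamma_t,q,a)$ and climbs to out-port $q$. We say that $\pi$ *owns* these $h$ links. By Lemma 2.4(i), no link has two owners.

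Put $D_j=bT_j$.

**Lemma 2.5.** *There is a set $P$ of $\Omega(h^3b^{22r}R^{-4r})$ candidates with the following property. Let $\pi=(\gamma_{\rm init},q,a)$ be a candidate, and let $q'$ be a lane that first differs from $q$ at index $j$. Among any $D_j$ consecutive rounds $t$, at most $D_j/(2\ell)$ have the link $(\gamma_t,q',a)$ owned by a member of $P$.*

*Proof.* By Lemma 2.3, the number of candidates is

$$\Theta(h^3b^{10r}\cdot b^{6r}\cdot s^{2r})=\Omega(h^3b^{22r}R^{-4r}).$$

Put each one in $P$ independently with probability $1/(4\ell)$.

Fix $\pi$, $q'$ and the rounds. By Lemma 2.4(ii), any one candidate owns at most $T_j$ of the $D_j$ links in question. By Hoeffding's inequality, the probability that $P$ owns more than $D_j/(2\ell)$ of them is at most

$$\exp\left(-\frac{2\,(D_j/(4\ell))^2}{T_jD_j}\right)=\exp\left(-\frac{b}{8\ell^2}\right).$$

There are only $b^{O(1)}$ such events. With high probability none occurs and $P$ has at least half its expected size. ∎

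The graph $G$ consists of all wires, all trees, and the links owned by members of $P$. The endpoints of the paths of $P$ are its *critical pairs*.

Each pair $(\gamma,y)$ accounts for $O(sJ+s^r)=O(s^r)$ vertices. Hence

$$|V(G)|=O(h\cdot h^3b^{10r}\cdot b^{6r}\cdot s^r)=O(h^4b^{19r}). \tag{2}$$

### 2.3 Incompressibility

**Lemma 2.6.** *There is a $\beta=\Omega(h/(b^7R^{2r+2}))$ such that, for every $\pi\in P$, the path of $\pi$ is a shortest path in $G$, and any path with the same endpoints that avoids the links of $\pi$ is longer by at least $\beta$.*

*Proof.* Let $\pi=(\gamma_{\rm init},q,a)$, and take $\Phi$ from Lemma 2.2. Orient the wires as in $\Gamma$, and orient each cell from its in-ports toward its out-ports. Every forward route through a cell has length $K=1+\sum_j\lambda_j$.

Suppose $\gamma$ lies in layer $i$ and has residue $u$. Give $(\gamma,y)$, or its in-port if it was split, the potential

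$$\Psi=J\left(i+\frac{\Phi(\gamma)-u}{U}\right)+K\cdot(\text{number of earlier layers containing cells}).$$

Inside a cell, let $\Psi$ increase by one along every forward edge. The *excess* of a traversal is its length minus the increase in $\Psi$. Using $u+\kappa=u'+U\omega$, we find the following excesses.

| | Forward | Backward |
|---|---|---|
| Wire of slack $\sigma$ | $J\sigma/U$ | $J(2+2\omega-\sigma/U)\ge J$ |
| Branch of index $j$ | $0$ | $2\lambda_j$ |
| Link | $0$ | $2$ |

All excesses are nonnegative, and the path of $\pi$ has total excess zero. It is therefore shortest.

Now take a simple path with the same endpoints that avoids the links of $\pi$. It traverses wires and branches in their entirety. Its total excess $E$ is the amount by which it is longer than the path of $\pi$. Since $J\ge h/b^3$, we may assume $E<J$.

*The path follows the run of $\pi$.* It traverses no wire backward. Its wires therefore project to a directed path in $\Gamma$ with the same endpoints as the run of $\pi$. The total slack of this directed path equals its cost minus the cost of the run. That difference is a multiple of $U$, since the residue records cost modulo $U$. It is less than $U$, since $E<J$. Hence it is zero, and every edge is canonical.

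Thus in round $t$ the path enters the cell of $\gamma_t$ at in-port $y^{t-1}-a$ and leaves at some out-port $y^t$, where $y^{-1}=y^{h-1}=q$.

*Changing lanes is expensive.* The branches of index $j$ separate the in-ports of a cell from its out-ports. So in each round the path makes one more forward than backward traversal of such branches.

Define the *$j$-position* of a tree node as follows. Start with the $j$th component of its root. If the route from the root to the node uses a branch of index $j$, then add that branch's label in an in-port's tree, and subtract it in an out-port's tree.

Links and branches of other indices preserve the $j$-position. A forward traversal of an index-$j$ branch adds its label. Consequently,

$$y^t_j-y^{t-1}_j=\sum_{\text{forward}}(x-a_j)-\sum_{\text{backward}}(x-a_j), \tag{3}$$

where $x$ ranges over the labels of the index-$j$ branches traversed in round $t$.

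Sum (3) over all rounds and take the inner product with $-2a_j$. Since $\|x\|=\|a_j\|$, we obtain

$$\sum_{\text{forward}}\|x-a_j\|^2=\sum_{\text{backward}}\|x-a_j\|^2 .$$

Each nonzero term lies between $1$ and $3gR^2$, and there are at most $E/(2\lambda_j)$ backward traversals.

Call a round *$j$-irregular* if it traverses an index-$j$ branch backward, or traverses one whose label is not $a_j$. The number $I_j$ of such rounds satisfies

$$I_j\le(1+3gR^2)\frac{E}{2\lambda_j}=O(R^2E/\lambda_j). \tag{4}$$

By (3), the component $y_j^t$ changes only in $j$-irregular rounds.

*Staying in a wrong lane is also expensive.* Call a round *clean* if it is not $j$-irregular for any $j$ and traverses no link backward. At most $E/2+\sum_jI_j$ rounds are not clean.

A clean round $t$ uses the link $(\gamma_t,y^t,a)$. This link is not owned by $\pi$, so $y^t$ is a lane different from $q$. Define the *type* of the round to be the first index at which $y^t$ and $q$ differ.

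Fix $j$. Partition the rounds into consecutive windows of length $D_j$, the last possibly shorter. Call a window *disturbed* if it contains an $i$-irregular round for some $i\ge j$. There are at most $\sum_{i\ge j}I_i$ disturbed windows.

In an undisturbed window, $(y^t_j,\dots,y^t_\ell)$ is constant. If it is the last window, then $y_j^t=q_j$ throughout, so there are no rounds of type $j$. Otherwise all its rounds of type $j$ use the same lane, and by Lemma 2.5 there are at most $D_j/(2\ell)$ of them.

Summing over all types gives

$$h\le\frac E2+\sum_{j=1}^\ell I_j+\sum_{j=1}^{\ell}\left(\frac h{2\ell}+D_j\sum_{i\ge j}I_i\right). \tag{5}$$

The lengths $\lambda_j$ are nondecreasing, and

$$\frac{D_j}{\lambda_j}\le\frac{b^{3j/2+4}}{s^{j/2-1}}\le b^7\left(\frac{b^3}{s}\right)^{r}=O(b^7R^{2r}).$$

Substituting (4) into (5) yields $h/2=O(b^7R^{2r+2}E)$. ∎

*Proof of Theorem 2.1.* For $T\subseteq P$, obtain $G_T$ from $G$ by deleting the links owned by members of $T$. By Lemma 2.6, the distance of a critical pair is unchanged if its candidate is outside $T$, and grows by at least $\beta$ otherwise. A scheme with error less than $\beta/2$ must therefore assign distinct strings to all $2^{|P|}$ graphs $G_T$. It uses $\Omega(|P|)$ bits.

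It remains to choose parameters. Take a positive rational $\eta$ slightly less than $(3-19\epsilon)/(1+4\epsilon)$. Then $\eta<3$, and

$$\frac{22+3\eta}{19+4\eta}>1+\epsilon,\qquad \frac{\eta}{19+4\eta}>\frac{3-19\epsilon}{31}-\delta. \tag{6}$$

Choose large $g$ and $r$ such that $\eta r$ is an integer and $\eta<3-2/g$. Put $h=b^{\eta r}$, so that $h\le s^r$ for large $R$.

Given $n$, take the largest $R$ for which the bound (2) is at most $n$, and pad $G$ with isolated vertices. We obtain

$$n=\Theta\bigl(b^{(19+4\eta)r}\bigr),\qquad |P|=\Omega\bigl(b^{(22+3\eta-4/g)r}\bigr),\qquad \beta=\Omega\bigl(b^{(\eta-7/r-3/g)r}\bigr).$$

By (6), if $g$ and $r$ are large enough, then $|P|$ exceeds $n^{1+\epsilon}$ by a polynomial factor and $\beta$ is as large as claimed. ∎

*Remark.* The theorem also holds for connected graphs. A scheme for connected graphs can be applied to each component of a general graph, at a cost of $O(n\log n)$ extra bits.

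## 3 Upper Bounds on Additive Emulators

Define

$$\chi_0=0,\qquad \chi_1=1,\qquad \chi_{i+1}=3\chi_i-\chi_{i-1}+1,$$

which gives the sequence $0,1,4,12,33,\dots$. Let $\phi$ be the piecewise linear function that vanishes on $[0,3]$ and interpolates the values $\phi(2\chi_{i+1}+1)=\chi_i$.

Put $\alpha(\epsilon)=\epsilon\,\phi(1/\epsilon)$. The graph of $\alpha$ is the polygonal curve through

$$\left(\tfrac13,0\right),\ \left(\tfrac19,\tfrac19\right),\ \left(\tfrac1{25},\tfrac4{25}\right),\ \left(\tfrac1{67},\tfrac{12}{67}\right),\ \dots$$

As $\epsilon\to0$, it tends to Hoppenworth's exponent $1/(3+\sqrt5)$.

**Theorem 3.1.** *Fix $\epsilon\in(0,1/3]$. Every unweighted, undirected $n$-vertex graph has an emulator with $O(n^{1+\epsilon}\log^3n)$ edges and additive stretch $O(n^{\alpha(\epsilon)}\log n)$.*

Notation in this section is independent of Section 2. We may assume $G$ is connected. Put $k=n^\epsilon$ and $F(v)=k^{\phi(\log_kv)}$. Let $B(x,\rho)$ be the ball of radius $\rho$ about $x$ in $G$, and fix one shortest path between each pair of vertices.

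### 3.1 The Construction

For each power of two $u\le n$, form $S_u$ by sampling vertices independently with probability $\min\{1,7\ln n/u\}$. Join $x,y\in S_u$ by an edge of weight $\operatorname{dist}_G(x,y)$ whenever

$$|B(x,\operatorname{dist}_G(x,y))|\le4ku^2. \tag{7}$$

The emulator $H$ consists of these edges, together with a spanner having $O(n)$ edges and multiplicative stretch $O(\log n)$. Every graph has such a spanner [2].

**Lemma 3.2.** *With positive probability, $H$ has $O(nk\log^3n)$ edges and the following holds. For every subpath of a fixed path and every radius, if at least $u$ vertices lie within that radius of the subpath, then one of them belongs to $S_u$.*

*Proof.* For fixed $x$ and $u$, at most $4ku^2$ vertices $y$ satisfy (7). Thus each $u$ contributes $O(nk\log^2n)$ edges in expectation. For each $u$ there are at most $n^5$ sets to hit, and each is missed with probability at most $n^{-7}$. Apply Markov's inequality and a union bound. ∎

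Fix such an outcome.

### 3.2 The Stretch

**Lemma 3.3.** *$F(v)$ is nondecreasing and $F(v)/v$ is nonincreasing. If $\rho=F(N)$, then*

$$N\le \frac{k^3\rho^6}{F(k\rho^2)^2}.$$

*If also $\rho>1$, then $k\rho^3\le N^{3/4}$.*

*Proof.* By induction, each difference $\chi_{i+1}-\chi_i$ is at least twice the preceding one. Thus all slopes of $\phi$ lie in $[0,1/4]$, which gives the monotonicity claims. It also gives $N\ge k^3\rho^4$ when $\rho>1$, and hence the last claim.

For $t\ge0$ we have

$$\phi\bigl(3+6t-2\phi(1+2t)\bigr)=t.$$

Indeed, at $t=\chi_i$ the outer argument is $2\chi_{i+1}+1$, and it is linear between consecutive such values of $t$. Take $t=\log_k\rho$, and use that $\phi$ is strictly increasing on $[3,\infty)$. ∎

Write $\operatorname{err}(x,y)=\operatorname{dist}_H(x,y)-\operatorname{dist}_G(x,y)$. This is nonnegative and is subadditive along shortest paths. Because of the spanner, there is a $\lambda=O(\log n)$, with $\lambda\ge1$, such that

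$$\operatorname{err}(x,y)\le\tfrac\lambda2\operatorname{dist}_G(x,y).$$

**Lemma 3.4.** *Let $d=\operatorname{dist}_G(x,y)$ and $N=|B(x,3d)|$. If $N\le k^{3(4/3)^i}$ for an integer $i\ge0$, then $\operatorname{err}(x,y)\le100^{i+1}\lambda F(N)$.*

*Proof.* We use induction on $i$. Put

$$\rho=F(N),\qquad A=100^i\lambda,\qquad w=\frac{k\rho^2}{F(k\rho^2)}.$$

If $d\le18\rho$, the spanner suffices. Assume $d>18\rho$.

Let $u_0$ be the largest power of two not exceeding $\rho$. Divide the fixed $x$–$y$ path into blocks of $u_0$ vertices, and pick a vertex of $S_{u_0}$ in every full block. These vertices cut the path into *pieces* of length less than $2\rho$. Each piece has error at most $\lambda\rho$.

Consider an interior piece with positive error. Let $z$ be its first vertex and put $v=|B(z,6\rho)|$. The piece's endpoints fail (7), so $v>k\rho^2$. We claim that

$$\text{the error of the piece is at most }Av/w. \tag{8}$$

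If $v\ge k\rho^3$, then $\lambda\rho\le Av/w$, and (8) follows.

Otherwise $\rho>1$, which forces $i\ge1$, and Lemma 3.3 gives $v<N^{3/4}$. By induction the error is at most $AF(v)$. This is at most $Av/w$, since $F(v)/v$ is nonincreasing.

If the interior pieces have total error at most $52A\rho$, we are done. Otherwise, take the shortest prefix and the shortest suffix of interior pieces that each have total error at least $25A\rho$. Each has total error less than $26A\rho$, so they share no piece.

A vertex lies in at most $25$ of the balls $B(z,6\rho)$, because the corresponding centers lie in different blocks and are at distance less than $24u_0$ from each other. By (8), at least $\rho w$ vertices are within distance $6\rho$ of the prefix. The same holds for the suffix.

Let $u$ be the largest power of two not exceeding $\rho w$. By Lemma 3.2, there are $p,q\in S_u$ within distance $6\rho$ of vertices $p'$ on the prefix and $q'$ on the suffix, respectively. Now

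$$B(p,\operatorname{dist}_G(p,q))\subseteq B(x,2d+18\rho)\subseteq B(x,3d),$$

and Lemma 3.3 gives $N\le k(\rho w)^2\le4ku^2$. Hence (7) holds and $\operatorname{err}(p,q)=0$.

Travelling from $p'$ to $q'$ through $p$ and $q$ shows that

$$\operatorname{err}(p',q')\le(24+6\lambda)\rho\le30A\rho .$$

Each of $\operatorname{err}(x,p')$ and $\operatorname{err}(q',y)$ is at most $26A\rho+2\lambda\rho\le28A\rho$. Altogether, $\operatorname{err}(x,y)\le86A\rho$. ∎

*Proof of Theorem 3.1.* Lemma 3.2 bounds the size. Since $n=k^{1/\epsilon}$, Lemma 3.4 applies to all pairs with a value of $i$ depending only on $\epsilon$. The stretch is therefore $O(\lambda F(n))=O(n^{\alpha(\epsilon)}\log n)$. ∎

## 4 Conclusion

The optimal error exponent for $\tilde O(n)$-bit compression now lies between $3/31$ and $1/(3+\sqrt5)$. The upper bound comes from emulators [8], and we do not know whether general encodings can do polynomially better.

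Our lower bound graphs suggest that they might. Each critical path owns about $\beta$ links but stores only one bit, so there are polynomially more edges than bits being protected. Improving the lower bound substantially seems to require either removing this redundancy or shrinking the control graph, which accounts for $19/3$ of the exponent $31/3$.
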